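# A Greene formula for inverse growth and a short proof of the differential equation for permuton tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubach proved that the Robinson–Schensted tableaux of a permuton carried by finitely many increasing sets satisfy a differential equation, a continuous form of Fomin's inverse local rules. We give a short proof. We solve the inverse rules exactly, as a maximum over increasing subsequences of the two boundary words. This maximum is continuous in the boundary data, so it passes to the limit and can be differentiated. The same formula gives the equation in closed form, extends it to all permutons, and proves Dubach's injectivity conjecture.

## 1. Introduction

A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. A *chain* is a subset of the plane that is totally ordered by the coordinatewise order. For a finite measure $\mu$, put $L_0^\mu=0$ and
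$$L_k^\mu(x,y)=\sup\{\mu(A): A\text{ is a union of $k$ closed chains in }[0,x]\times[0,y]\},\qquad \lambda_k^\mu=L_k^\mu-L_{k-1}^\mu .$$
The *RS-tableaux* of $\mu$ are the boundary values $\mathrm{RS}(\mu)=(\lambda^\mu(1,\cdot),\lambda^\mu(\cdot,1))$. These definitions are from [D], where $\lambda^\mu$ is written $\widetilde\lambda^\mu$ and $L_k^\mu(1,1)$ is written $\widetilde{\mathrm{LIS}}_k(\mu)$.

*Fomin's inverse rule* computes the south and west labels of a grid cell from its north and east labels, which are nonnegative integers:
$$(S,W)=\begin{cases}(N,E)&\text{if }N\ne E,\\ ((c-1)^+,(c-1)^+)&\text{if }N=E=c.\end{cases}\tag{1}$$
Write a word $v$ along the top of a rectangular grid, from right to left. Write a word $w$ along its right side, from top to bottom. Rule (1) then produces a word $B(v,w)$ along the bottom. With $\#_k$ counting occurrences of the letter $k$, set
$$u_k(v,w)=\#_k w+\#_k B(v,w)\qquad(k\ge1).$$
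For $a,b\in\mathbb Z_{\ge0}^r$, define
$$\phi(a,b)=u_1\big(r^{a_r}\cdots1^{a_1},\ r^{b_r}\cdots1^{b_1}\big).\tag{2}$$
The function $\phi$ of [D] is the unique continuous, positively homogeneous extension of (2) to $a,b\in\mathbb R_{\ge 0}^r$. Its existence will follow from our proof.

**Theorem 1** (Dubach [D, Theorem 2.10]). *Let $\mu$ be a permuton with $L_r^\mu(1,1)=1$. Let $(x,y)\in(0,1]^2$ be a point where the left derivatives*
$$\alpha_h=\partial_x^-\lambda_h^\mu(x,y),\qquad \beta_h=\partial_y^-\lambda_h^\mu(x,y)\qquad(1\le h\le r)$$
*exist. Then for all $s,t\ge0$ and $1\le k\le r$,*
$$\lim_{\varepsilon\to0^+}\frac{\lambda_k^\mu(x,y)-\lambda_k^\mu(x-t\varepsilon,y-s\varepsilon)}{\varepsilon}=\phi\big((t\alpha_h)_{k\le h\le r},(s\beta_h)_{k\le h\le r}\big).$$

### Previous work

The only earlier proof I know is the original one [D, §§4.1–4.6]. It samples a permutation from $\mu$, reads its edge labels as words, and shows that these words can be replaced approximately by their decreasing rearrangements. This takes:

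- a pseudo-distance on words, and a contraction estimate for block words;
- a series of inductions showing that Knuth equivalent words are at distance zero;
- Knuth's theorem, and a quantitative comparison of insertion tableaux;
- a recursive construction of the extension of $\phi$;
- a final approximation argument with three limit parameters.

We keep Dubach's idea of sampling and reading edge labels as words.

Path formulas for inverse RSK are known in other settings. See Noumi and Yamada [NY] for matrices, and Dauvergne, Nica and Virág [DNV] for finitely many lines. The staircase functional of Section 3 is of the last-passage type used there. Rule (1) is closely related to the skew correspondence of Sagan and Stanley [SS], for whose iteration Greene-type invariants were found in [IMS]. We use none of these results.

### What is new

Our proof replaces the steps listed above by one exact identity, Proposition 3, and an elementary continuity observation. It occupies Sections 2–4. Its only combinatorial input is the classical Greene–Fomin description of growth diagrams, which the original proof also uses. No result of [D] is assumed.

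Section 5, which is not needed for Theorem 1, draws three further consequences.

**Theorem 2.**

1. *For $a,b\in\mathbb R_{\ge0}^r$,*
$$\phi(a,b)=\max_{1\le j\le r}\big(\text{the $j$-th largest of }a_1,b_1,\dots,a_j,b_j\big).$$
2. *Define $\phi$ on infinite sequences by taking the supremum over all $j\ge1$ in this formula. Then Theorem 1 holds with $r=\infty$ for every permuton, with no assumption on $L^\mu_r(1,1)$.*
3. *If $\mu$ is a probability measure on $[0,1]^2$ with atomless marginals, then $\mathrm{RS}(\mu)$ determines $\lambda^\mu$ and the increasing part $\mu^{\mathrm{incr}}$.*

Here $\mu^{\mathrm{incr}}$ is the restriction of $\mu$ to a countable union of closed chains having the largest possible measure. Part 2 answers a question raised after Theorem 2.10 of [D]. Part 3 proves Conjecture 2.13 of [D].

## 2. An exact solution of the inverse rule

We use the following classical result of Greene [G] and Fomin [F]. See [S, §§3.5 and 5.2] for proofs and [V] for the formulation with edge labels.

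**Growth diagrams.** *Let $X$ be a finite subset of the positive quadrant in which no two points share a coordinate, and define $\lambda^X$ using its counting measure. Cut a rectangle into cells $(x_{i-1},x_i]\times(y_{j-1},y_j]$, so that each interval $(x_{i-1},x_i]$ contains at most one abscissa of $X$ and each $(y_{j-1},y_j]$ at most one ordinate. Along an edge, traversed rightwards or upwards, either $\lambda^X$ is unchanged (label $0$) or a single coordinate $\lambda_c^X$ increases by one (label $c$). In each cell:*

- *if $S\neq W$, then $(N,E)=(S,W)$;*
- *if $S=W=c>0$, then $N=E=c+1$;*
- *if $S=W=0$, then $N=E$ is the number of points of $X$ in the cell.*

In particular the labels obey (1). Let $v$ and $w$ be the top and right words of the rectangle $[x',x]\times[y',y]$. Counting labels $k$ along the bottom and right sides gives
$$\lambda_k^X(x,y)-\lambda_k^X(x',y')=u_k(v,w).\tag{3}$$

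For words $v,w$ and $k\ge1$, let $G_k(v,w)$ be the largest total length of disjoint, possibly empty subsequences $C_k,C_{k+1},\dots$ such that

> each $C_h$ is a weakly increasing subsequence of $v$ or of $w$, with all its letters $\ge h$.

**Proposition 3.** *For all words $v,w$ and all $k\ge1$,*
$$u_k(v,w)=G_k(v,w)-G_{k+1}(v,w).$$

The idea is that reversing the alphabet turns the inverse rule into the forward rule. So we build a point set whose growth diagram has the required boundary labels, and we compute its largest unions of chains.

**Proof.** Under (1), a label $0$ stays $0$ and changes no label that it crosses. We may therefore delete all zeros. Let $v=v_1\cdots v_p$ and $w=w_1\cdots w_q$ have letters in $\{1,\dots,r\}$. Both sides vanish for $k>r$, so let $1\le k\le r$ and put $m=r+1-k$.

*The point set.* For $1\le h\le r$, consider the antichain
$$D_h=\{(h,r),(h+1,r-1),\dots,(r,h)\}.$$
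It has $r+1-h$ sites, each with both coordinates at least $h$. These antichains partition a triangle $T$. Fix an integer $K>p+q$. Let $X$ consist of $K$ copies of every site of $T$, the points $(r+i,v_i)$ for $i\le p$, and the points $(w_j,r+j)$ for $j\le q$. For $r=3$, $v=123$ and $w=23$, the multiplicities are:

```
. . 1 . . .
. 1 . . . .
K K K . . 1
. K K . 1 .
. . K 1 . .
```

To break ties, list $X$ as $z_1,\dots,z_{|X|}$ compatibly with the coordinatewise order, and subtract $1-\ell/|X|$ from both coordinates of $z_\ell$. No two points then share a coordinate. The chains are unchanged, and so are the contents of each rectangle $[0,r+i]\times[0,r+j]$. Hence the growth rules apply, and we may count chains before the perturbation.

Put $\kappa_m=\sum_{h}\min(m,|D_h|)$. We claim that for $0\le i\le p$ and $0\le j\le q$,
$$L_m^X(r+i,r+j)=K\kappa_m+G_k(v_1\cdots v_i,\ w_1\cdots w_j).\tag{4}$$

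*Lower bound in (4).* Take subsequences $C_k,\dots,C_r$ attaining $G_k$. We grow disjoint chains $P_r,\dots,P_k$ downwards through $T$, starting with $P_r=\{(r,r)\}$. Suppose that $h\ge k$ and that the lowest sites of $P_r,\dots,P_{h+1}$ fill $D_{h+1}$.

- If $C_h$ lies in $v$, extend each existing chain by a step $(-1,0)$, and start $P_h$ at $(r,h)$.
- Otherwise, extend each existing chain by a step $(0,-1)$, and start $P_h$ at $(h,r)$.

The lowest sites now fill $D_h$. After reaching $D_k$, continue all $m$ chains to $D_1$ by steps $(-1,0)$. The chains cover $\kappa_m$ sites, and we take all $K$ points at each. Since the letters of $C_h$ are at least $h$, its points can be appended to the top of $P_h$. This proves the lower bound.

*Upper bound in (4).* Take $m$ chains with largest union. They meet at most $\min(m,|D_h|)$ sites of each $D_h$. Equality holds for every $h$, since otherwise the union would have at most $K(\kappa_m-1)+p+q<K\kappa_m$ points, contradicting the lower bound.

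Thus for $h\ge k$, at least $r+1-h$ of the chains meet $D_h$. We can therefore name the chains $P_r,P_{r-1},\dots,P_k$, in this order, so that $P_h$ meets $D_h$. Points coming from $v$ are incomparable with points coming from $w$. So the part of $P_h$ outside $T$ is a weakly increasing subsequence of one of the two words. Its points dominate a site of $D_h$, so its letters are at least $h$. The union thus has at most $G_k$ points outside $T$, and at most $K\kappa_m$ inside. This proves (4).

*Reading the labels.* Subtract consecutive instances of (4), using $L_0^X=G_{r+1}=0$ when $m=1$. We get
$$\lambda_m^X(r+i,r+j)-\lambda_m^X(r,r)=(G_k-G_{k+1})(v_1\cdots v_i,\ w_1\cdots w_j).\tag{5}$$
If one word is empty, $G_k$ counts the letters $\ge k$ of the other, since $C_h$ may consist of all the letters $h$. By (5), the unit grid on $[r,r+p]\times[r,r+q]$ therefore has labels $r+1-v_i$ along its bottom and $r+1-w_j$ along its left side.

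These labels are positive. So throughout this grid, unequal labels cross unchanged and equal labels both increase by one. Replace every label $c$ by $(r+1-c)^+$ and rotate the grid by a half-turn. The result obeys rule (1), with top word $v$ and right word $w$. Labels $m$ have become labels $k$, so the left side of (5) at $(i,j)=(p,q)$ equals $u_k(v,w)$. ∎

## 3. From words to measures

Take two disjoint copies of $[0,1)\times\{1,2,\dots\}$, one for each word. Call the first coordinate *time*, and call $[0,1)\times\{h\}$, in either copy, a *line of level $h$*. A *staircase* is a chain in one copy that meets every line in an interval, possibly empty or a single point.

For a measure $\nu$ that is finite on each line, and for $1\le k\le r$, define
$$G_k^r(\nu)=\sup\nu(C_k\cup\dots\cup C_r),\qquad G_{r+1}^r=0,\qquad g_k^r=G_k^r-G_{k+1}^r,$$
where $C_h$ ranges over staircases with levels in $[h,r]$.

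Say that $\nu$ *represents* $(v,w)$ if it is obtained by placing the positive letters of each word, in order, at strictly increasing times in that word's copy, a letter $h$ being a unit mass at level $h$. The atoms on a staircase form a weakly increasing subsequence. Conversely, such a subsequence becomes a staircase when the gaps between equal letters are filled in. Overlaps between subsequences can be removed without changing their union. Hence Proposition 3 gives
$$g_k^r(\nu)=u_k(v^{\le r},w^{\le r})\qquad\text{if $\nu$ represents $(v,w)$},\tag{6}$$
where the superscript means that letters greater than $r$ are deleted.

The *distribution function* of $\nu$ on a line sends $\tau\in[0,1]$ to the mass of $[0,\tau)$ on that line.

**Lemma 4.**

1. *The functional $g_k^r$ is positively homogeneous. It is continuous under uniform convergence of the distribution functions on the lines of level at most $r$.*
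2. *If $\nu$ has constant densities $a_h,b_h$ on the two lines of level $h$, for each $h\le r$, then*
$$g_k^r(\nu)=\phi\big((a_h)_{k\le h\le r},(b_h)_{k\le h\le r}\big).$$

**Proof.** Homogeneity is clear. The set $C_k\cup\dots\cup C_r$ is a disjoint union of at most $r^2$ intervals. So changing the distribution functions by at most $\delta$ changes $G_k^r$ by at most $2r^2\delta$. This proves part 1.

For part 2, give the two lines of level $h\le r$ the weights $a_h,b_h$. Call a set of these lines *$k$-feasible* if its members can be assigned distinct slots in $\{k,\dots,r\}$, each line receiving a slot no greater than its level. Let $M_k(a,b)$ be the largest total weight of a $k$-feasible set.

At all but finitely many times, each staircase $C_h$ occupies at most one line, so the occupied lines form a $k$-feasible set. Integrating over time gives $G_k^r(\nu)\le M_k(a,b)$. Taking whole lines as staircases gives equality.

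In the words of (2), every weakly increasing subsequence is constant, so their value of $G_k$ is also $M_k(a,b)$. By Proposition 3, $\phi=M_1-M_2$ on integer vectors. The right side is continuous and positively homogeneous, and such a function is determined by its values on integer vectors. So it is the extension of $\phi$. Finally, $M_k$ and $M_{k+1}$ involve only levels $\ge k$. Shifting levels and slots by $k-1$ gives
$$M_k(a,b)-M_{k+1}(a,b)=\phi\big((a_h)_{k\le h\le r},(b_h)_{k\le h\le r}\big).\qquad∎$$

We also need a law of large numbers. It is a form of [D, Propositions 2.2 and 2.9] and, as there, rests on Hausdorff compactness.

**Lemma 5.** *Let $\mu$ be a probability measure on $[0,1]^2$ with atomless marginals. Let $\mu_n$ be the empirical measure of the first $n$ points of an i.i.d. sample from $\mu$. Almost surely, $\lambda_k^{\mu_n}\to\lambda_k^\mu$ uniformly for every $k$. Each $\lambda_k^\mu$ is continuous and nondecreasing in both variables.*

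**Proof.** Fix $k$, $(x,y)$ and $\eta>0$, and write $L=L_k^\mu(x,y)$. The strong law of large numbers, applied to a nearly optimal union of chains, gives $\liminf L_k^{\mu_n}(x,y)\ge L-\eta$.

The nonempty closed subsets of $[0,x]\times[0,y]$ form a compact space in the Hausdorff metric. A limit of chains is a chain, and taking unions is continuous. Hence the unions of $k$ nonempty closed chains form a compact family. Each member has an open neighbourhood $U$ with $\mu(U)\le L+\eta$, and being contained in $U$ is an open condition. So there are finitely many such sets $U_1,\dots,U_J$ with every member contained in one of them. The strong law gives
$$\limsup_n L_k^{\mu_n}(x,y)\le\lim_n\max_{j\le J}\mu_n(U_j)\le L+\eta .$$

Thus, almost surely, $L_k^{\mu_n}\to L_k^\mu$ at all rational points. These functions are nondecreasing in both variables. The limit is continuous, because moving $x$ or $y$ changes it by at most the mass of the strip swept out. So the convergence is uniform, and the same holds for the differences $\lambda_k$. Each $\lambda_k^{\mu_n}$ is nondecreasing by the description of growth diagrams, and hence so is the limit. ∎

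## 4. Proof of Theorem 1

For a possibly degenerate rectangle $Q=[x',x]\times[y',y]$, put
$$\Delta_k^\mu(Q)=\lambda_k^\mu(x,y)-\lambda_k^\mu(x',y').$$
Let $\nu_Q^\mu$ be the measure whose distribution functions on the two lines of level $h$ are
$$\tau\mapsto\lambda_h^\mu(x,y)-\lambda_h^\mu\big(x-\tau(x-x'),y\big),\qquad \tau\mapsto\lambda_h^\mu(x,y)-\lambda_h^\mu\big(x,y-\tau(y-y')\big).$$
It records the growth of $\lambda^\mu$ along the top and right sides of $Q$.

Sample $n$ points from $\mu$, and let $v,w$ be the top and right words of their growth diagram on $Q$. By the definition of the labels, $n\nu_Q^{\mu_n}$ represents $(v,w)$.

The sample is covered by $r$ chains with probability at least $L_r^\mu(1,1)^n=1$. So almost surely no label exceeds $r$, and (3) and (6) give
$$\Delta_k^{\mu_n}(Q)=\tfrac1n u_k(v,w)=g_k^r(\nu_Q^{\mu_n}).$$
Let $n\to\infty$. Lemma 5 and Lemma 4(1) yield the exact formula
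$$\Delta_k^\mu(Q)=g_k^r(\nu_Q^\mu).\tag{7}$$

Now take $Q_\varepsilon=[x-t\varepsilon,x]\times[y-s\varepsilon,y]$. By the definition of the left derivatives, the distribution functions of $\varepsilon^{-1}\nu_{Q_\varepsilon}^\mu$ at level $h\le r$ converge to $\tau t\alpha_h$ and $\tau s\beta_h$, uniformly in $\tau\in[0,1]$. By (7) and Lemma 4,
$$\frac{\Delta_k^\mu(Q_\varepsilon)}{\varepsilon}=g_k^r\big(\varepsilon^{-1}\nu_{Q_\varepsilon}^\mu\big)\ \longrightarrow\ \phi\big((t\alpha_h)_{k\le h\le r},(s\beta_h)_{k\le h\le r}\big).\qquad∎$$

## 5. Proof of Theorem 2

### Part 1: the closed form

The $k$-feasible sets are the independent sets of a transversal matroid. Let $\rho_k(I)$ be the largest size of a $k$-feasible subset of $I$, and let $I_\theta$ be the set of lines of weight greater than $\theta$. In a matroid, choosing elements greedily by decreasing weight gives an independent set of maximum weight [O, Chapter 1]. Therefore
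$$M_k(a,b)=\int_0^\infty\rho_k(I_\theta)\,d\theta .$$

Slot $1$ accepts every line, so $\rho_1(I)=\min(|I|,1+\rho_2(I))$. Thus $\rho_1(I)-\rho_2(I)$ is $0$ if $I$ is $2$-feasible, and $1$ otherwise. By Hall's marriage theorem, $I$ fails to be $2$-feasible exactly when, for some $1\le j\le r$, it contains at least $j$ lines of level at most $j$. For $I=I_\theta$, this says that for some $j$ the $j$-th largest of $a_1,b_1,\dots,a_j,b_j$ exceeds $\theta$. Integrating over $\theta$ gives the stated formula for $\phi=M_1-M_2$. ∎

### A truncation estimate

**Lemma 6.** *Let $\mu$ be a probability measure on $[0,1]^2$ with atomless marginals. For $Q=[x',x]\times[y',y]$, put $\sigma(Q)=\mu([x',x]\times[0,1])+\mu([0,1]\times[y',y])$. For integers $1\le k\le r<R$,*
$$\big|\Delta_k^\mu(Q)-g_k^r(\nu_Q^\mu)\big|\le\nu_Q^\mu(\text{levels }r+1,\dots,R)+\frac rR\,\sigma(Q).\tag{8}$$

**Proof.** Let $v,w$ be words with $\ell$ positive letters in total, of which $d$ lie in $(r,R]$. Let $H$ be the value of $G_1$ on their subwords of letters greater than $R$. We claim that for $1\le j\le r+1$,
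$$H-\frac{r\ell}{R}\ \le\ G_j(v,w)-G_j(v^{\le r},w^{\le r})\ \le\ H+d.\tag{9}$$

For the upper bound, split each subsequence into its letters at most $r$, its letters in $(r,R]$, and its letters greater than $R$.

For the lower bound, take $C_1,C_2,\dots$ attaining $H$. All their letters exceed $R$, so $C_1,\dots,C_R$ can be permuted freely. Arrange that $C_1,\dots,C_r$ are the shortest of these. Their total length is then at most $r\ell/R$. Discard them, and use the indices $j,\dots,r$ for a family attaining $G_j(v^{\le r},w^{\le r})$. This proves (9).

Subtract the cases $j=k$ and $j=k+1$ of (9). By Proposition 3,
$$|u_k(v,w)-u_k(v^{\le r},w^{\le r})|\le d+r\ell/R .$$
Apply this to the top and right words on $Q$ of a sample of size $n$. Then $\ell$ is at most the sum of the numbers of sample points in the two strips defining $\sigma(Q)$. Use (3) and (6), divide by $n$, and let $n\to\infty$. Lemmas 4 and 5 give (8). ∎

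### Part 2: arbitrary permutons

Suppose that all the left derivatives $\alpha_h,\beta_h$ exist at $(x,y)$. They are nonnegative. Each $L_R^\mu$ is $1$-Lipschitz in each variable, so $\sum_h\alpha_h\le1$ and $\sum_h\beta_h\le1$.

Apply (8) to $Q_\varepsilon$, for which $\sigma(Q_\varepsilon)=(s+t)\varepsilon$. Divide by $\varepsilon$, let $\varepsilon\to0$ using Lemma 4, and then let $R\to\infty$. We obtain
$$\limsup_{\varepsilon\to0^+}\left|\frac{\Delta_k^\mu(Q_\varepsilon)}{\varepsilon}-\phi\big((t\alpha_h)_{k\le h\le r},(s\beta_h)_{k\le h\le r}\big)\right|\le\sum_{h>r}(t\alpha_h+s\beta_h).$$
As $r\to\infty$, the right side tends to $0$. By part 1, the value of $\phi$ on the left increases to $\phi((t\alpha_h)_{h\ge k},(s\beta_h)_{h\ge k})$. ∎

### Part 3: injectivity

Take $Q=[x,1]\times[y,1]$. The measure $\nu_Q^\mu$ depends only on $\mathrm{RS}(\mu)$, and its total mass is at most $2\sum_h\lambda_h^\mu(1,1)\le2$. Letting $R\to\infty$ and then $r\to\infty$ in (8) gives the inversion formula
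$$\lambda_k^\mu(x,y)=\lambda_k^\mu(1,1)-\lim_{r\to\infty}g_k^r(\nu_Q^\mu).$$
So $\mathrm{RS}(\mu)$ determines $\lambda^\mu$.

Let $A$ be a countable union of closed chains of largest measure. Such a set exists because this class is closed under countable unions. By maximality, every closed chain lies in $A$ up to a null set. Hence
$$\sum_{k\ge1}\lambda_k^\mu(x,y)=\lim_{k\to\infty}L_k^\mu(x,y)=\mu\big(A\cap([0,x]\times[0,y])\big)=\mu^{\mathrm{incr}}([0,x]\times[0,y]).$$
These values determine $\mu^{\mathrm{incr}}$. ∎

## References

[D] V. Dubach, *Increasing subsequences of linear size in random permutations and the Robinson–Schensted tableaux of permutons*, arXiv:2307.05768.

[DNV] D. Dauvergne, M. Nica and B. Virág, *RSK in last passage percolation: a unified approach*, arXiv:2106.09836.

[F] S. Fomin, *Schensted algorithms for dual graded graphs*, J. Algebraic Combin. 4 (1995), 5–45.

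[G] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974), 254–265.

[IMS] T. Imamura, M. Mucciconi and T. Sasamoto, *Skew RSK dynamics: Greene invariants, affine crystals and applications to q-Whittaker polynomials*, arXiv:2106.11922.

[NY] M. Noumi and Y. Yamada, *Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions*, Adv. Stud. Pure Math. 40 (2004), 371–442.

[O] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[S] B. Sagan, *The Symmetric Group*, 2nd ed., Springer, 2001.

[SS] B. Sagan and R. Stanley, *Robinson–Schensted algorithms for skew tableaux*, J. Combin. Theory Ser. A 55 (1990), 161–193.

[V] X. Viennot, *Growth diagrams and edge local rules*, Proceedings of GASCom 2018.
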